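\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\case}[1]{\smallskip\noindent\underline{\textbf{#1}}\ }

\begin{document}
\title[The length of the obstructions for the second order B-spline]{The length of the hyperbolic obstructions for Gabor frames of the second order B-spline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B-splines, Gabor frames, frame set, valuations, Zibulski--Zeevi matrix}

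\begin{abstract}
Ghosh and Selvan proved that the frame set of the second order B-spline $Q_2$ misses the points and hyperbolic segments conjectured by Lemvig and Nielsen. Lemvig found segments through all of Gr\"ochenig's point obstructions. We determine where such segments end. Let $\mu\in\N$ and let $2b_0$ be an odd integer with $\mu+1<2b_0<2\mu$. We prove that the maximal non-frame segment of the hyperbola $ab=b_0/\mu$ through $(1/\mu,b_0)$ is
$$|b-b_0|\le\frac{2b_0-\mu-\xi_*}{4\mu}.$$
Here $\xi_*=0$ unless $\mu$ is even and coprime to $2b_0$, in which case $\xi_*\in[0,1]$ is read off from the zeros of an explicit rational function. For $(1/8,13/2)$ the segment is longer than numerical experiments suggested, and its endpoints are irrational. For each of Gr\"ochenig's points on a hyperbola $ab=p/q$ with $q-p\ge3$, we locate both endpoints to within $1/q$, and we find them exactly for further infinite families.
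\end{abstract}
\maketitle

\section{Introduction}
Given $g\in L^2(\R)$ and $a,b>0$, the Gabor system $\G(g,a,b)=\{\ee^{2\pi\ii bm\cdot}g(\cdot-ak):k,m\in\Z\}$ is a frame if there are $A,B>0$ with
$$A\|f\|^2\le\sum_{k,m\in\Z}|\langle f,\ee^{2\pi\ii bm\cdot}g(\cdot-ak)\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\R).$$
The pairs $(a,b)$ with this property form the frame set $\mathcal F(g)$. For $g$ in the modulation space $M^1(\R)$ it is an open subset of $\{ab<1\}$ \cite{FK}. It has been computed for only a few classes of windows, among them the characteristic function of an interval \cite{DS} and the totally positive functions \cite{TP}.

Let $Q_1=\chi_{[-1/2,1/2]}$ and $Q_{n+1}=Q_n*Q_1$ be the B-splines. Gr\"ochenig \cite{mystery} conjectured a simple description of $\mathcal F(Q_n)$. Lemvig and Nielsen \cite{LN} refuted it with hyperbolic segments around the integer values of $b$. They also showed that $\G(Q_2,a,b)$ is not a frame for $ab=5/6$, $b\in[7/3,8/3]$, and asked whether this segment extends further. Their conjecture generalizing this example, and a companion conjecture of Nielsen \cite{Nielsen}, were settled by Ghosh and Selvan.

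\begin{thm}[\cite{GS}]\label{GSthm}
Let $k>m$ be positive integers and $b_0=(2k+1)/2$.
\begin{enumerate}
\item[$(i)$] If $ab=\frac{2k+1}{2(2m+1)}<1$ and $|b-b_0|\le\frac{k-m}{2(2m+1)}$, then $\G(Q_2,a,b)$ is not a frame.
\item[$(ii)$] If $b_0<2m$ and $\gcd(4m,2k+1)=1$, then $\G(Q_2,\frac1{2m},b_0)$ is not a frame.
\end{enumerate}
\end{thm}

Nielsen had noticed segments through the points in $(ii)$, but their range was left open. The range $|b-b_0|\le\frac{k-m}{4m}$ was proposed in \cite{GS} on numerical grounds.

To describe the later work, fix coprime positive integers $p<q$ and $\mu\in\N$, and put
\begin{equation}\label{notation}
d=q-p,\quad e=\gcd(\mu,q),\quad r=\frac qe,\quad s=\frac\mu e,\quad b_0=\frac{\mu p}q=\frac{sp}r.
\end{equation}
We call the point $(1/\mu,b_0)$ of the hyperbola $ab=p/q$ \emph{admissible} if $r\ge2$ and $e\ge d+1$, with $e\ge d+2$ when $s=1$. The admissible points with $s=1$ are the point obstructions of Gr\"ochenig \cite{partition}. Lemvig \cite{Lemvig} proved that for these points $\G(Q_n,a,b)$ is not a frame when
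\begin{equation}\label{lemvig}
ab=\frac pq,\qquad |b-b_0|\le\frac{e-d-1}{nq}.
\end{equation}
This contains the range proposed in \cite{GS}. None of these results says where a segment stops. The sharpness results of \cite{HL,SF} concern $ab=1/q$, whereas admissible points have $ab>1/2$.

We begin with a common extension of Theorem \ref{GSthm} and \eqref{lemvig}.

\begin{thm}\label{lower}
Let $(1/\mu,b_0)$ be admissible and $n\ge2$. Put $\eta=0$ if $s\ge2$, or if $n$ and $q$ are even and $\mu$ is odd. Otherwise put $\eta=1$. Then $\G(Q_n,a,b)$ is not a frame for $ab=p/q$ and $|b-b_0|\le(e-d-\eta)/(nq)$.
\end{thm}

Our main results go in the opposite direction. Let
$$\mathcal N=\{b>0:\G(Q_2,p/(qb),b)\text{ is not a frame}\}.$$
The \emph{maximal segment} of an admissible point is the connected component of $\mathcal N$ containing $b_0$. Write $\langle j\rangle\in\{0,\dots,e-1\}$ for the residue of $j$ modulo $e$. For $|\xi|<1$ define
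\begin{equation}\label{hj}
h_1=1,\qquad h_{j+1}=-\frac{e-d+2\langle jd\rangle+\xi}{e-d+2\langle-jd\rangle-\xi}\,h_j\quad(1\le j<e)
\end{equation}
and
\begin{equation}\label{R}
R(\xi)=\frac{p-\xi}e\,h_1-\frac{p+\xi}e\,h_e+\sum_{j=1}^{e-1}(-1)^{\lfloor jd/e\rfloor}(h_j-h_{j+1}).
\end{equation}

\begin{thm}\label{exact}
Let $\mu\in\N$, let $2b_0$ be an odd integer with $\mu+1<2b_0<2\mu$, and let $p/q=b_0/\mu$. Put $\xi_*=0$ if $\mu$ is odd or $\gcd(\mu,2b_0)>1$. Otherwise let $\xi_*$ be the least value of $|\xi|$ over the zeros of $R$ in $(-1,1)$, with $\xi_*=1$ if there is no such zero. Then the maximal segment of $(1/\mu,b_0)$ is
$$[b_0-\ell,\,b_0+\ell],\qquad \ell=\frac{2b_0-\mu-\xi_*}{4\mu}.$$
Moreover, only finitely many $b\in\mathcal N$ satisfy $\ell<|b-b_0|<(e-1)/(2q)$.
\end{thm}

Thus every segment in Theorem \ref{GSthm}$(i)$ is maximal, and the condition on the greatest common divisor in $(ii)$ can be dropped. The theorem also gives the exact range for Nielsen's points. This is the proposed range when $q-p=1$, but not in general. For $(1/8,13/2)$, that is $m=4$ and $k=6$, we obtain the irrational number $\ell=0.1383\ldots$ in place of $1/8$; see Remark \ref{example}.

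The same method applies to all admissible points.

\begin{thm}\label{general}
Let $(1/\mu,b_0)$ be admissible.
\begin{enumerate}
\item[$(i)$] Only finitely many $b\in\mathcal N$ satisfy $\frac{e-d+1}{2q}<|b-b_0|<\frac{e-1}{2q}$.
\item[$(ii)$] If $s$ is odd and $p$ has a prime power divisor $\ge e$, then only finitely many $b\in\mathcal N$ satisfy $\frac{e-d}{2q}<|b-b_0|<\frac{e-1}{2q}$.
\end{enumerate}
Consequently, if $d\ge3$, both endpoints of the maximal segment are at a distance between $\frac{e-d-\eta}{2q}$ and $\frac{e-d+1}{2q}$ from $b_0$, where $\eta$ is taken with $n=2$. If $d\ge2$, $\eta=0$ and the hypotheses of $(ii)$ hold, the maximal segment is exactly $|b-b_0|\le\frac{e-d}{2q}$.
\end{thm}

For a given $e$, the divisibility condition in $(ii)$ excludes only finitely many $p$. For $r\ge3$ we do not find the exact endpoints in the cases not listed, and we do not identify the finite exceptional sets.

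Theorem \ref{lower} rests on known ideas: the relations between rows found by Gr\"ochenig \cite{partition}, the partial partition of unity of \cite{LN,Lemvig}, and the reflection symmetry used in \cite{GS,LyuNes,UZ}. To prove that segments stop, we take $b$ transcendental and reduce the equations with respect to a valuation in which $b$ is infinite. The reduced equations can be solved explicitly.

Section 2 recalls the rank criterion for rational density and rewrites it in terms of piecewise linear functions. Section 3 contains the lemmas, and Section 4 the proofs of the three theorems.

\section{Gabor frames with rational density}
\begin{thm}[\cite{LyuNes,ZZ}]\label{ZZ}
Let $g\in M^1(\R)$ and $ab=p/q$ with $\gcd(p,q)=1$. Then $\G(g,a,b)$ is a frame if and only if the matrix
$$\Big[\sum_{j\in\Z}g(x+aqj+al+k/b)\,\ee^{-2\pi\ii aqjt}\Big]_{k=0,\ l=0}^{p-1,\ q-1}$$
has rank $p$ for all $x,t\in\R$.
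\end{thm}

Put $\delta=p/q$ and $g_b(t)=b^{n-1}Q_n(t/b)$. We call $(x,z,c)$ a \emph{null triple} if $x\in\R$, $|z|=1$, $c$ is a nonzero sequence with $c_{k+p}=zc_k$, and
$$f=\sum_{k\in\Z}c_kg_b(\cdot-k)$$
vanishes on $x+\delta\Z$. After a dilation, Theorem \ref{ZZ} says that $\G(Q_n,\delta/b,b)$ fails to be a frame if and only if a null triple exists. With $(x,z,c)$, also $(x,\bar z,\bar c)$ is a null triple. For given $z$, the set of possible $x$ is therefore invariant under $x\mapsto-x$, and it is clearly invariant under translation by $q^{-1}\Z$.

For $b$ in a bounded interval and $x\in[0,1]$, the set of $(x,b,z)$ admitting a null triple is semialgebraic, and so are its projections, by the Tarski--Seidenberg theorem \cite{BCR}. A semialgebraic subset of $\R$ is a finite union of points and intervals. Hence:
\begin{equation}\label{finite}
\begin{gathered}
\text{a bounded interval containing no transcendental}\\
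\text{element of $\mathcal N$ meets $\mathcal N$ in a finite set.}
\end{gathered}
\end{equation}

From now on an admissible point is fixed, and $b=b_0+\sigma\eps$ with $\sigma=\pm1$ and $\eps\ge0$. Since $d<e$, we have $1-1/r<\delta<1$. The points of $x+\delta\Z$ are called \emph{samples}. Modulo $p/r=e\delta$ they fall into $e$ \emph{classes}. Modulo $1/r$ these classes are the $e$ points of $x+q^{-1}\Z$. A sample $t$, or its class, is \emph{good} if
$$\operatorname{dist}(t+nb_0/2,\ r^{-1}\Z)\ge n\eps/2.$$
Let $G$ be the number of good classes. For $1\le k\le e$,
\begin{equation}\label{count}
G\ge k\text{ for some }x\iff n\eps\le(e-k+1)/q.
\end{equation}

Now let $n=2$, so that $g_b(t)=(b-|t|)_+$ and $t$ is good when $\operatorname{dist}(t,r^{-1}\Z)\ge\eps$. Let $F$ be continuous and affine between consecutive integers, with slope jump $c_k$ at $k$. Then $f(t)=F(t+b)-2F(t)+F(t-b)$. Put $F_i(t)=F(t+i\sigma b_0)$. As $b_0\in\delta\Z$, a null triple satisfies
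\begin{equation}\label{system}
F_{i+1}(t+\eps)-2F_i(t)+F_{i-1}(t-\eps)=0
\end{equation}
for all $i\in\Z$ and all samples $t$.

We call the points of $r^{-1}\Z$ \emph{knots}. A knot $\kappa$ \emph{belongs to} $F_i$ if $\kappa+i\sigma b_0\in\Z$. This determines $i$ modulo $r$. There is an integer $m$, coprime to $r$ and with $0<m<r$, such that $\kappa-1/r$ then belongs to $F_{i+m}$.

A null triple is \emph{balanced} if $z\ne1$ or $\sum_{k=0}^{p-1}c_k=0$. In that case we add an affine function to $F$ so that $F(t+p)=zF(t)$, with $F(0)=0$ if $z=1$. Then
$$F_{i+r}=WF_i,\qquad W=z^{\sigma s}.$$
Derivatives are always taken from the right.

We use the following case of Chevalley's extension theorem \cite{EP}. For every transcendental $w\in\C$ there is a Krull valuation $|\cdot|_v$ of $\C$, trivial on $\overline\Q$, with $|w|_v>1$. Its valuation ring is denoted by $\OO$. Its residue field contains $\overline\Q$.

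\section{Key Lemmas}
For $\omega=1$, the first lemma is the relation used in \cite{partition,Lemvig}.

\begin{lem}\label{relation}
Let $n\ge2$, $\omega^s=1$ and $c_{k+p}=\omega^rc_k$. For every good $t$,
$$\sum_{j=0}^{r-1}\omega^{-j}f(t+jp/r)=K\sum_{k=0}^{p-1}c_k,$$
where $K=0$ if $\omega\ne1$, and $K=r(b^n-(b-b_0)^n)/p$ if $\omega=1$.
\end{lem}
\begin{proof}
The left side equals $\sum_{k=0}^{p-1}c_kP(t-k)$, where $P(t)=\sum_{j\in\Z}\omega^{-j}g_b(t+jp/r)$. By Poisson summation, $P(t)=\frac rp\sum\widehat{g_b}(\xi)\ee^{2\pi\ii\xi t}$, summed over the $\xi$ with $\ee^{2\pi\ii\xi p/r}=\omega$. Here $\widehat{g_b}(\xi)=(\sin\pi b\xi/\pi\xi)^n$. These $\xi$ satisfy $b_0\xi\in\Z$, so $\widehat{g_b}(\xi)=\sigma^n\ee^{\pi\ii nb_0\xi}\widehat{g_\eps}(\xi)$ for $\xi\ne0$, with $g_0=0$. The frequency $0$ occurs only for $\omega=1$. Hence
$$P(t)=K+\sigma^n\sum_{j\in\Z}\omega^{-j}g_\eps(t+nb_0/2+jp/r).$$
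Since $g_\eps$ vanishes outside $(-n\eps/2,n\eps/2)$, we get $P(t-k)=K$ for good $t$ and $k\in\Z$.
\end{proof}

In the rest of this section $n=2$ and
\begin{equation}\label{range}
\frac{e-d-1}{2q}<\eps<\frac1{2r}.
\end{equation}
Admissibility gives $\mu\ge3$ and $b_0\ge3-1/r$. Therefore $b>2$ and $2b>5\delta$.

\begin{lem}\label{algebraic}
In every null triple, $z$ is an algebraic number.
\end{lem}
\begin{proof}
Otherwise choose a valuation with $|z|_v>1$. The sample $t_j=x+j\delta$ gives the equation
$$\sum_{t_j-b\le k\le t_j}(k-t_j+b)c_k+\sum_{t_j<k\le t_j+b}(t_j+b-k)c_k=0,$$
which we call row $j$. All its coefficients have valuation at most $M=\max(1,|x+b|_v,|x-b|_v)$.

Since $|z|_v>1$, there is an index $k$ with $|c_k|_v>|c_{k'}|_v$ for all $k'<k$. Some row ends at $k$, because $\delta<1$, and the last coefficient of any such row has valuation less than $M$. The same argument for $\bar c$, read from right to left, gives an index such that any row starting there has first coefficient of valuation less than $M$. It follows that $M=1$ and that both coefficients have residue $0$. Call them $A$ and $B$. Two rows with the same end have end coefficients differing by the unit $\delta$, so each of the two rows is unique. This means that $A,B\in[1-\delta,\delta)$.

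Translate so that the first of these rows is row $0$, ending at $k=0$, and let $c_0=1$. Put $\tau_j=j(1-\delta)$ and $J=\lfloor A/(1-\delta)\rfloor\ge1$. For $1\le j\le J$, row $j$ ends at $k=j$, and its last coefficient has residue $-\tau_j\ne0$. Hence $c_1,\dots,c_J\in\OO$. Row $J+1$ ends at $k=J$, and its last coefficient has residue $\delta-\tau_J>0$.

We pass to residues without changing notation. Then $c_k=0$ for $k<0$, and all coefficients are rational: those in the first sum have been lowered by $B$, and those in the second by $A$. Suppose that row $j\le J$ has $N$ terms and starts at $k=i$. Since $b>2$, each sum has at least two terms. The coefficients are therefore
$$-\nu,\quad1-\nu,\quad(N-4\text{ numbers}>1),\quad1-\tau_j,\quad-\tau_j,$$
where $\nu<1$ and $\nu+\tau_j=A+B-2b+N-1$. We prove by induction that
\begin{equation}\label{induction}
\tau_jc_j\ge(1-\tau_j)c_{j-1},\qquad c_j\ge c_{j-2}\qquad(1\le j\le J).
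\end{equation}
In particular, these $c_j$ are positive.

If $N\le5$, then $\nu+\tau_{i+1}=A+B-2b+1+(N-2)\delta\le1+5\delta-2b\le1$. The first inequality in \eqref{induction}, at the index $i+1$, then gives $(1-\nu)c_{i+1}\ge\nu c_i$; this is trivial when $i<0$. If $N\ge6$, the third term of the row is at least $\nu c_i$, because $c_{i+2}\ge c_i$. So for $N\ge5$ the row yields $\tau_jc_j\ge(1-\tau_j)c_{j-1}+c_{j-2}$, which implies \eqref{induction}. For $N=4$ it yields the first inequality. In that case $\nu+\tau_j<1$ and $c_{j-1}\ge c_{j-3}$, so also $\tau_jc_j\ge(1-\nu)c_{j-2}\ge\tau_jc_{j-2}$.

In row $J+1$ the first coefficient exceeds $-1$, the third exceeds $1$, and all but the first are positive. By \eqref{induction} the row has a positive sum, which is a contradiction.
\end{proof}

Suppose now that $\eps$ is transcendental and that $(x,z,c)$ is a balanced null triple. Choose a valuation with $|\eps|_v>1$, and scale $F$ so that the largest valuation of its slopes is $1$. Since $z$ is algebraic, $F(k)\in\OO$ for all $k\in\Z$. Let $u$ be the residue of $F'$ and let $U_i(t)=u(t+i\sigma b_0)$. The function $u$ is not constant, because either $z\ne1$ or its sum over a period is $0$.

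For a sample $t$, the numbers $F_i(t)-xF_i'(t)$ and $F_i(t\pm\eps)-(x\pm\eps)F_i'(t\pm\eps)$ lie in $\OO$. Divide \eqref{system} by whichever of $x\pm\eps$ has the larger valuation, and take residues. We obtain
\begin{equation}\label{limit}
\theta_+\big(U_{i+1}(t+\eps)-U_i(t)\big)=\theta_-\big(U_i(t)-U_{i-1}(t-\eps)\big),
\end{equation}
with $(\theta_+,\theta_-)\ne(0,0)$ depending only on $x$, $\eps$ and the valuation. The conjugate triple gives a second solution of \emph{the same} system, with $1/z$ in place of $z$.

We study \eqref{limit} over any field containing $\overline\Q$. A \emph{solution with multiplier $z$} is a function $u$, constant on each $[k,k+1)$, such that $u(t+p)=zu(t)$ and \eqref{limit} holds for all $i$ and all samples. Its \emph{data} at $t$ are the values of the $U_i$ on $[t-\eps,t+\eps]$.

The interval $(t-\eps,t+\eps]$ contains at most one knot $\kappa$. We call the sample $t$ \emph{free} if there is none, \emph{right} if $\kappa>t$, and \emph{left} if $\kappa\le t$. We call $t$ \emph{full} if $(t+\eps,t+\delta-\eps]$ contains $r$ knots. Free samples are good, and they exist whenever $\eps\le(e-1)/(2q)$.

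\begin{lem}\label{limitlem}
Let $z$ be algebraic and $W\ne1$. Suppose that \eqref{limit} has nonzero solutions with multipliers $z$ and $1/z$. Then $\theta_+\theta_-\ne0$. Put $\lambda=\theta_-/\theta_+$.
\begin{enumerate}
\item[$(i)$] If $\lambda^r=W$, the first solution satisfies $U_i=B(t)\lambda^i$ on $[t-\eps,t+\eps]$, and $B(t+\delta)=B(t)$ unless $t$ is full.
\item[$(ii)$] If $\lambda^r\ne W^{\pm1}$, one of the two solutions has nonzero data at every sample, and no sample is free.
\end{enumerate}
\end{lem}
\begin{proof}
At a sample $t$ that is not free, we shift the index so that its knot $\kappa$ belongs to $F_0$. The \emph{incoming} and \emph{outgoing} slopes
$$w^-=U_0(t-\eps)=U_0(t-\delta+\eps),\qquad w^+=U_0(t+\eps)=U_0(t+\delta-\eps)$$
are also part of the data at $t-\delta$ and $t+\delta$, respectively.

Suppose that $\theta_-=0$, so that $U_{i+1}(t+\eps)=U_i(t)$. If $t$ is not right, then $W\ne1$ forces all $U_i$ to vanish on $[t,t+\eps]$. The same holds for a right sample with $w^-=0$. As $e\ge2$ and $\eps<1/(2r)$, some class is not right. Induction on the samples gives $u=0$. The case $\theta_+=0$ is symmetric.

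Write $[k]=1+\lambda+\dots+\lambda^{k-1}$ and
$$\alpha=[r+1],\qquad\beta=1-[r],\qquad W'=\lambda^r/W,$$
so that $\alpha+\beta=1+\lambda^r$. At a free sample, $U_{i+1}(t)-\lambda U_i(t)$ is independent of $i$, and so it vanishes because $W\ne1$. The data then vanish unless $\lambda^r=W$.

At any other sample put $w_0=w^-$, $w_i=U_i(t)$ for $0<i<r$, and $w_r=Ww^+$. The equations \eqref{limit} with $0<i<r$ say that
\begin{equation}\label{rec}
w_{i+1}=\lambda w_i+C\qquad(0\le i<r)
\end{equation}
for some $C=C(t)$. In particular, $Ww^+=\lambda^rw^-+[r]C$. The equation with $i=0$ says that $(1-W^{-1})C$ equals $w^--w^+$ if $t$ is right, and $\lambda(w^+-w^-)$ if $t$ is left. Solving, we find
\begin{equation}\label{inout}
(W-\lambda^r)(w^-,w^+)=
\begin{cases}
C\,(W-\beta,\ \alpha-W'),&t\text{ right},\\
\lambda^{-1}C\,(\alpha-W,\ W'-\beta),&t\text{ left}.
\end{cases}
\end{equation}

$(i)$ If $\lambda^r=W$, then $W-\beta=\lambda[r]$ and $\alpha-W=[r]$ are nonzero. So $C=0$ and $w^+=w^-$, which gives the form of $U_i$. If $t$ is not full, some $U_i$ is constant on $[t+\eps,t+\delta-\eps]$, whence $B(t+\delta)=B(t)$.

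$(ii)$ The data of both solutions vanish at free samples. Suppose that each solution has vanishing data at some sample. For the first solution, take a maximal string of consecutive samples with nonzero data. It is finite, and $C\ne0$ along it. Its first sample has $w^-=0$ and its last has $w^+=0$. By \eqref{inout}, $W,W'\in\{\alpha,\beta\}$. If $W\ne W'$, then $W+W'=1+\lambda^r$, that is, $(W-1)(W-\lambda^r)=0$, which is false. Hence $\lambda^r=W^2$. The second solution gives $\lambda^r=W^{-2}$ and $W^{-1}\in\{\alpha,\beta\}$.

If $W=-1$, then $\lambda^r=1$. For $\lambda\ne1$ this would give $\alpha=\beta=1$, so $\lambda=1$, $r=2$ and $W=\beta$. If $W=\pm\ii$, then $\lambda^r=-1$ and $\{\alpha,\beta\}=\{\pm\ii\}$, which forces $\lambda=\pm\ii$. After exchanging the two solutions if necessary, we have in both cases
$$W=W'=\beta\ne\alpha,\qquad r\text{ even},\qquad[k]\ne0\text{ for odd }k.$$
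By \eqref{inout}, right samples have $w^-=0$ and left samples have $w^+=0$. The first sample $t$ of the string is right, with $w_i=[i]C$ and $w^+\ne0$. So $t+\delta$ is not free.

The knot of $t+\delta$ is $\kappa+1$ or $\kappa+1-1/r$. In the first case $t+\delta$ is right and has a nonzero incoming slope, which is impossible. In the second case its knot belongs to $F_m$, and $m$ is odd. Index the numbers in \eqref{rec} at $t+\delta$ as $w'_m,\dots,w'_{m+r}$. Then
\begin{equation}\label{share}
w'_m=w_m,\qquad w'_r=w_r.
\end{equation}
As $[r-m]\ne0$, the two samples have the same constant $C$. Thus $w'_m=[m]C$ and $w'_{m+r}=[m+r]C$ are both nonzero, and $t+\delta$ is neither right nor left. This contradiction proves $(ii)$.
\end{proof}

\begin{lem}\label{trans}
Let $\eps$ be transcendental and let $(x,z,c)$ be a balanced null triple.
\begin{enumerate}
\item[$(i)$] If there is a free sample, then $W=1$.
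\item[$(ii)$] If $W=1$, then $G\ge d$. If $W=1$ and $G=d$, then $z=\pm1$.
\item[$(iii)$] If $z=1$ and $G=d$, then $p$ has no prime power divisor $\ge e$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a sample $t$ \emph{regular} if all $F_i$ are affine on $[t-\eps,t+\eps]$. Good samples are regular. For $\omega\ne1$ with $\omega^r=W$, put
$$\Phi=\frac1r\sum_{i=0}^{r-1}\omega^{-i}F_i,\qquad y_\omega=\eps\,\frac{1+\omega}{1-\omega}-x.$$
At a regular sample, \eqref{system} gives $\Phi(t)=(y_\omega+x)\Phi'(t)$. Hence
\begin{equation}\label{ya}
y_\omega\Phi'(t)\in\OO.
\end{equation}
Let $\Delta(\kappa)$ be the jump of $\Phi'$ at $\kappa$. Subtracting the identities at two regular samples $t<t'$, we get
\begin{equation}\label{yb}
(t'-t)\Phi'(t)=\sum_{t<\kappa<t'}\big(y_\omega+\kappa-t'+x\big)\Delta(\kappa).
\end{equation}
Note that $\kappa-t'+x$ is rational.

$(i)$ Suppose that $W\ne1$. By Lemma \ref{limitlem}, and after conjugating the triple if necessary, $\lambda^r=W$. Some sample is full, since $u$ is not constant. If $t$ is full, then $t$ and $t+\delta$ are good, because $\delta<1$. Two consecutive samples cannot be full, as this would give $2\delta-2\eps\ge2-1/r$, contrary to \eqref{range}.

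So the samples split into finite blocks, each ending at a full sample, whose first and last members $t<t'$ are distinct and good. All $U_i$ are constant on $[t,t']$. Take $\omega=\lambda$. Then $\Phi'(t)$ has residue $B(t)$, and the jumps in \eqref{yb} have residue $0$. We get $B(t)=0$, from \eqref{ya} if $y_\omega\notin\OO$ and from \eqref{yb} if $y_\omega\in\OO$. Thus $u=0$, a contradiction.

$(ii)$ Summing \eqref{system} over $i$ modulo $r$ shows that there is no slope jump at a knot closer than $\eps$ to a sample. So all samples are regular. Call the knots in $[t+\eps,t+\delta-\eps]$ the \emph{active} knots of $t$. Their number takes at most two consecutive values as $t$ varies. Over $e$ consecutive samples their total is
\begin{equation}\label{active}
p-(e-G)=(r-1)e+G-d.
\end{equation}
Assume that $G\le d$. If $G=d$, each sample has $r-1$ active knots. If $G<d$, each has $r-1$ or $r-2$, and the latter number occurs.

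The numbers $y_\omega$ differ by nonzero algebraic multiples of $\eps$, so at most one of them lies in $\OO$. By \eqref{ya},
$$U_i(t)=A(t)+B(t)\omega^i$$
at the samples, where $\omega$ is this exceptional root, and $B=0$ if there is none. Let $\kappa(t)$ be the last knot below $t+\eps$, and let it belong to $F_{i(t)}$. This function has no active knot, so
\begin{equation}\label{jump}
U_i(t+\delta)-U_i(t)=\big(B(t+\delta)-B(t)\big)\big(\omega^i-\omega^{i(t)}\big).
\end{equation}
Since $u$ is not constant, $B$ does not vanish identically.

If $t$ has $r-2$ active knots, then $F_{i(t)+m}$ has none either. As $\omega^m\ne1$, \eqref{jump} and \eqref{yb} give $B(t+\delta)=B(t)=0$. If $t$ has $r-1$ active knots, then by \eqref{jump} the residue of $\Delta(\kappa(t)+l/r)$ is $(B(t+\delta)-B(t))(1-\omega^{lm})/r$ for $0<l<r$. Since $\sum_{l=1}^{r-1}(1-\omega^{lm})=r$, \eqref{yb} becomes
\begin{equation}\label{Brec}
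Y_t\,B(t+\delta)=(Y_t+\delta)B(t),\qquad Y_t=Y+\big(\kappa(t)-t+x\big).
\end{equation}
Here $Y$ lies in the residue field and depends only on $x$, $\eps$ and the valuation.

Any two of the $Y_t$ differ by a rational number of modulus less than $1/r<\delta$. So either no $Y_t$ equals $0$, or no $Y_t$ equals $-\delta$. A zero of $B$ would therefore propagate in one direction, and $B(t+p)=zB(t)$ would give $B\equiv0$. Hence $B$ has no zeros and $G=d$. Moreover, \eqref{Brec} determines $B$ up to a factor. The conjugate triple leads to the same recursion, so $z=1/z$.

$(iii)$ Let $k\sigma s\equiv1\pmod r$. As $z=1$, we have $U_i(t+p/r)=U_{i+k}(t)$. Thus $A(t+p/r)=A(t)$ and $B(t+p/r)=\omega^kB(t)$, with $\omega^k\ne1$. Over $e$ consecutive samples, $qY_t$ runs through $Y_0+j$, $0\le j<e$, for some $Y_0$. From \eqref{Brec}, and from \eqref{jump} summed over $i$ and over these samples, we get
\begin{equation}\label{two}
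\prod_{j=0}^{e-1}\Big(1+\frac p{Y_0+j}\Big)=\omega^k,\qquad\sum_t\omega^{i(t)}\big(B(t+\delta)-B(t)\big)=0.
\end{equation}
The first equation shows that $Y_0$ is algebraic. Normalize $B$ to be $1$ at one sample, so that all its values are algebraic.

Suppose that a power $\ge e$ of a prime $\varpi$ divides $p$, and fix a $\varpi$-adic absolute value on $\overline\Q$. At most one $j$ satisfies $|Y_0+j|_\varpi\le|p|_\varpi$. All other factors of the product are congruent to $1$. Since $\varpi\nmid r$, we have $\omega^k\not\equiv1$, so the remaining factor is a unit not congruent to $1$. Hence all values of $B$ are units, and exactly one term of the sum in \eqref{two} is a unit. That sum cannot vanish.
\end{proof}

In the last two lemmas $r=2$. Then $q=2e$, and $p$, $d$ and $s$ are odd.

\begin{lem}\label{periodic}
Let $r=2$.
\begin{enumerate}
\item[$(i)$] There is no balanced null triple with $z=1$ and $G=d$.
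\item[$(ii)$] If there is a balanced null triple with $z=1$ and $G=d+1$, then $R$ has a zero with $|\xi|\le e-d-4e\eps$. Conversely, such a zero implies $b\in\mathcal N$.
\item[$(iii)$] If $d=1$, there is no unbalanced null triple.
\end{enumerate}
\end{lem}
\begin{proof}
For a balanced triple with $z=1$, put $H(t)=F(t)-F(t+p/2)$. This is a nonzero linear spline with knots in $\frac12\Z$, and $H(t+p/2)=-H(t)$. Its slope jumps $\Delta(\kappa)$ satisfy $\Delta(k)=c_k$ for $k\in\Z$, and so
\begin{equation}\label{sumc}
\sum_{k=0}^{p-1}c_k=\sum_{\kappa\bmod p/2}(-1)^{2\kappa}\Delta(\kappa).
\end{equation}
As in Lemma \ref{trans}$(ii)$, jumps occur only at active knots. Hence $f=-2H$ at the samples, and $H$ vanishes there. Conversely, any such $H$ for which \eqref{sumc} vanishes comes from a null triple. If $t$ has a single active knot, at distance $l$ from $t$, then
\begin{equation}\label{tent}
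H'(t+\delta)=-\frac l{\delta-l}\,H'(t).
\end{equation}

$(i)$ By \eqref{active}, every sample has one active knot. Over $e$ consecutive samples, $4el$ runs through an arithmetic progression $e-d+1+2j+\xi$, $0\le j<e$, for some real $\xi$. The numbers $4e(\delta-l)$ run through the same progression with $-\xi$ in place of $\xi$. The product of the factors in \eqref{tent} must be $-1$. This forces $e$ to be odd and $\xi=0$. Each factor is then a quotient of odd integers, so we may assume that all $H'(t)$ are $2$-adic units.

The two active knots next to a sample $t$ differ by $1/2$ if $t$ is good, and by $1$ otherwise. Hence \eqref{sumc} equals $2\sum\pm H'(t)$, summed over the $d$ good classes. A sum of an odd number of rational $2$-adic units is not zero.

$(ii)$ By \eqref{active}, one class has two active knots and the others have one. After a translation, these two knots are $-1/2$ and $0$, lying between samples $t_0$ and $t_1$. Write $t_j=t_0+j\delta$ and $4et_1=e-d-\xi$. Then $4e(-\frac12-t_0)=e-d+\xi$. So the two knots are active precisely when $|\xi|\le e-d-4e\eps$, and this bound is less than $1$ by \eqref{range}.

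For $1\le j<e$, the knot $\kappa_j=j-\frac12-\frac12\lfloor jd/e\rfloor$ satisfies
$$4e(\kappa_j-t_j)=e-d+2\langle jd\rangle+\xi,\qquad4e(t_{j+1}-\kappa_j)=e-d+2\langle-jd\rangle-\xi.$$
It is therefore the active knot of $t_j$. By \eqref{tent}, $H$ is determined up to a factor, and $H'(t_j)=h_j$ as in \eqref{hj}. The knots $\kappa_j$ contribute the last sum in \eqref{R} to \eqref{sumc}.

Since $H'(t_0)=-h_e$, the slope of $H$ on $(-\frac12,0)$ is
$$S=\frac{(e-d+\xi)h_e-(e-d-\xi)h_1}{2e}.$$
The knots $-1/2$ and $0$ contribute $h_1-h_e-2S$, which equals the first two terms of \eqref{R}. So \eqref{sumc} equals $R(\xi)$. The same formulas construct $H$ from a zero of $R$.

$(iii)$ Let $z=1$ and $\gamma=p^{-1}\sum_{k=0}^{p-1}c_k\ne0$. By Lemma \ref{relation}, no sample is good. We may assume that $c$ is real and that $\gamma(b^2-\eps^2)=2$. Write $F(t)=\gamma t^2/2+E(t)$, where we choose $F$ so that $E$ has period $p$. Now let $H(t)=E(t)-E(t+p/2)$. This is again a linear spline with $H(t+p/2)=-H(t)$ and $\Delta(k)=c_k$, and
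$$f(t)=2-2H(t)+\sum_kc_k\big(\eps-|t+p/2-k|\big)_+.$$
Put $v_j=(-1)^jH(j/2)$, a sequence of period $p$. Call $j$ \emph{near} if $\Lambda_j=\eps-|t-j/2|>0$ for some sample $t$. The equations $f(t)=f(t+p/2)=0$ then give
\begin{equation}\label{near}
(-1)^jH(t)=1,\qquad v_{j-1}+2v_j+v_{j+1}=2/\Lambda_j.
\end{equation}

As $d=1$, consecutive near indices differ by $2$, except for one pair $j,j+1$ in each period. The samples of this pair are $j/2-\tau$ and $(j+1)/2+\tau'$, with $0<\tau,\tau'<1/4$. Let $V=v_j+v_{j+1}$. By \eqref{near},
$$v_j=1+2\tau(2/\Lambda_j-V),\qquad v_{j+1}=1+2\tau'(2/\Lambda_{j+1}-V).$$
Adding these gives $V<2+1/\Lambda_j+1/\Lambda_{j+1}<2/\Lambda_j+2/\Lambda_{j+1}$. Summing the second equation of \eqref{near} over a period, we find
$$2\sum_{i\bmod p}v_i=\sum_{i\text{ near}}\frac2{\Lambda_i}-V>0.$$
But \eqref{sumc} gives $p\gamma=-8\sum_{i\bmod p}v_i$, which contradicts $\gamma>0$.
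\end{proof}

\begin{lem}\label{last}
Let $r=2$, $d=1$ and $\eps_0=(e-1)/(2q)$. For all transcendental $\eps>\eps_0$ sufficiently close to $\eps_0$, there is no null triple with $W\ne1$.
\end{lem}
\begin{proof}
By Lemma \ref{trans}$(i)$, such a triple has no free sample. No sample is full, because $\delta-2\eps<1/2$. The samples come in strings of length $e$, along which the knot belongs to the same $F_i$ and its offset $\kappa-t$ grows by $1/q$ at each step. A string consists of $e_L\ge1$ left samples followed by $e_R\ge1$ right samples, and $|e_L-e_R|=1$ if $e$ is odd.

Suppose that, in this configuration, \eqref{limit} has nonzero solutions with multipliers $z$ and $1/z$. Lemma \ref{limitlem}$(i)$ shows that $\lambda^2\ne W^{\pm1}$, since a solution cannot be constant. By Lemma \ref{limitlem}$(ii)$, one solution has $C\ne0$ at every sample. At the passage from one string to the next, \eqref{share} holds with $m=1$, so the two samples have the same $C$. Using $\beta=-\lambda$ in \eqref{inout} and \eqref{rec}, we get
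$$(W-\lambda^2)w_1=(1+\lambda)WC,\qquad\lambda(W-\lambda^2)w_1=(\alpha-W)C.$$
Therefore
\begin{equation}\label{alphaC}
(W-1)\,\alpha\,C=0,\qquad\alpha=1+\lambda+\lambda^2,
\end{equation}
and $\lambda$ is a primitive cube root of unity.

The coefficients of \eqref{limit} are now algebraic, so we may take the solutions to be complex. By \eqref{inout} with $\alpha=0$, each step from either end of a string towards its middle multiplies $|C|$ by $|W+\lambda|$. In particular, a solution is determined by the value of $C$ at one passage.

\case{Case 1: $e$ is odd.} The function $|C|$ has period $p/2$. Comparing the slopes in the middle of a string gives $|W+\lambda|^{e_L}=|W+\lambda|^{e_R}$. So $|W+\lambda|$ is $0$ or $1$. The value $1$ would mean $W\in\{1,\lambda^2\}$, which is excluded. Thus $W=-\lambda$. The second solution gives $W^{-1}=-\lambda$, which is impossible.

\case{Case 2: $e$ is even.} Suppose that there are such triples with $\eps_j\downarrow\eps_0$ and a fixed $\sigma$. The values of $z$ that occur form a semialgebraic set, which is countable by Lemma \ref{algebraic} and hence finite. So we may assume that $z$ is fixed. Since no sample is free, we may translate so that $(x_j,\eps_j)$ lies in the wedge
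\begin{equation}\label{wedge}
|x-x_0|\le\eps-\eps_0,\qquad\eps<1/4,\qquad x_0=1/(2q).
\end{equation}
The reflected points $(2x_0-x_j,\eps_j)$ also admit null triples with this $z$.

In the interior of the wedge, no sample $t$ has $t$ or $t\pm b$ equal to an integer. So on the wedge the equations $f(t)=0$, with the slopes of $F$ as unknowns, form a $q\times p$ matrix that is affine in $(x,\eps)$. Its linear part is the matrix of \eqref{limit} with $\theta_\pm=x\pm\eps$. Let $D(x,\eps)$ be the greatest common divisor of the $p\times p$ minors of this matrix and of its complex conjugate. We can take $D$ real. All but finitely many of our points and their reflections lie on the curve $D=0$.

The leading form of $D$ divides all $p\times p$ minors of the two linear parts. By the above, it can vanish only where $\alpha=0$. These zeros are simple. Indeed, \eqref{alphaC} is a combination of the equations \eqref{limit} with coefficients polynomial in $\lambda$. Adjoining the equation $C=0$ gives a matrix of rank $p$ at a root of $\alpha$. A minor of this larger matrix that is nonzero at the root, multiplied by $\alpha$, lies in the ideal generated by the minors of \eqref{limit}.

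Hence the leading form of $D$ is a constant multiple of $\theta_+^2+\theta_+\theta_-+\theta_-^2=3x^2+\eps^2$, and $D=0$ is an ellipse with axes parallel to the coordinate axes. It passes through $(x_0,\eps_0)$. It is symmetric about the line $x=x_0$, because it contains pairs of distinct reflected points. Therefore $\eps_j-\eps_0=O(|x_j-x_0|^2)$, which contradicts \eqref{wedge}.
\end{proof}

\section{Proofs of Theorems \ref{lower}, \ref{exact} and \ref{general}}

\case{Proof of Theorem \ref{lower}.}
For given $x$ and $z$, consider the linear map from the $p$-dimensional space of sequences with $c_{k+p}=zc_k$ to the values of $f$ at $q$ consecutive samples. We show that it has a kernel. The sums in Lemma \ref{relation} for different classes involve disjoint sets of samples.

Let $s\ge2$ and $n\eps\le(e-d)/q$. Take $\omega=\ee^{2\pi\ii/s}$ and $z=\omega^r$. By \eqref{count}, we can choose $x$ with $G\ge d+1$. Lemma \ref{relation} then bounds the rank by $q-d-1<p$.

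Let $s=1$ and $n\eps\le(e-d-1)/q$. Take $\omega=z=1$ and choose $x$ with $G\ge d+2$. The sums over the good classes are all equal, and the rank is again at most $q-d-1$.

Finally, let $s=1$, let $n$ and $q$ be even and $\mu=e$ odd, and let $n\eps\le(e-d)/q$. Then $p$ and $d$ are odd. Take $x=0$ and $z=1$, and restrict the map to odd sequences $c$. These have sum zero and form a space of dimension $(p-1)/2$. Their images are odd, so they lie in a space of dimension $q/2-1$. The $d+1$ classes $j/q$ modulo $1/r$, with $(e-d)/2\le j\le(e+d)/2$, are good. Reflection groups them into $(d+1)/2$ pairs of distinct classes, and each pair imposes one independent condition by Lemma \ref{relation}. The rank is at most $q/2-1-(d+1)/2=(p-3)/2$. \qed

\medskip
For $n=2$, Lemma \ref{relation} shows that a null triple with a good sample is balanced, since $b^2-\eps^2>0$. Recall that there is a free, and hence good, sample when $\eps\le(e-1)/(2q)$.

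\case{Proof of Theorem \ref{general}.}
Suppose that $b\in\mathcal N$ is transcendental and $(e-d)/(2q)<\eps<(e-1)/(2q)$. A null triple is balanced, and $G\le d$ by \eqref{count}. Lemma \ref{trans} gives $W=1$, $G=d$ and $z=\pm1$. By \eqref{count}, $\eps\le(e-d+1)/(2q)$. If $s$ is odd, then $z=1$, and Lemma \ref{trans}$(iii)$ shows that $p$ has no prime power divisor $\ge e$. Now $(i)$ and $(ii)$ follow from \eqref{finite}. The ranges in $(i)$ and $(ii)$ are nonempty for $d\ge3$ and $d\ge2$, respectively. The remaining assertions therefore follow from Theorem \ref{lower}. \qed

\case{Proof of Theorem \ref{exact}.}
Here $r=2$, $s=\gcd(\mu,2b_0)$ and $e-d=(2b_0-\mu)/s$. So the point is admissible, and $\ell=(e-d-\xi_*)/(4e)$. Theorem \ref{lower} gives $[b_0-\ell,b_0+\ell]\subset\mathcal N$ unless $s=1$ and $e$ is even. In that case it covers $\eps\le(e-d-1)/(4e)$, and Lemma \ref{periodic}$(ii)$ covers the remaining $\eps\le\ell$.

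Suppose that $b\in\mathcal N$ is transcendental and $\ell<\eps<(e-1)/(4e)$. A null triple is balanced, and Lemma \ref{trans} gives $W=1$ and $G\ge d$. If $G=d$, then $z=\pm1$, and so $z=1$ because $s$ is odd. This contradicts Lemma \ref{periodic}$(i)$. By \eqref{count}, the only other possibility is $G=d+1$ and $\eps\le(e-d)/(4e)$. Then $\xi_*>0$, so $s=1$ and $z=1$. Lemma \ref{periodic}$(ii)$ now gives $\eps\le\ell$, a contradiction. By \eqref{finite}, this proves the finiteness assertion. It also proves that the segment is maximal whenever $\ell<(e-1)/(4e)$.

It remains to treat $\ell=(e-1)/(4e)$, which occurs only for $d=1$. Let $\eps>\ell$ be transcendental and close to $\ell$. By Lemma \ref{last} and Lemma \ref{periodic}$(iii)$, a null triple would be balanced and have $W=1$. By \eqref{count}, $G\le1=d$. Lemma \ref{trans}$(ii)$ then gives $G=d$ and $z=1$, contrary to Lemma \ref{periodic}$(i)$. So $\mathcal N$ contains no interval adjacent to either endpoint. \qed

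\begin{rem}\label{example}
\rm Let $\mu$ be even and coprime to $2b_0$, so that $e=\mu$. If $d=1$, then
$$R(\xi)=\Big(1+\frac{p-\xi}e\Big)h_1-\Big(1+\frac{p+\xi}e\Big)h_e>0,$$
because $h_e<0$. Hence $\xi_*=1$, and the range proposed in \cite{GS} is exact.

Now take $\mu=8$ and $b_0=13/2$, so that $p=13$, $q=16$ and $d=3$. The numerators in \eqref{hj} are $11,17,7,13,19,9,15$, each increased by $\xi$. The denominators are the same numbers in reverse order, each decreased by $\xi$. We find
\begin{align*}
R(\xi)&=\frac{21-\xi}8\,h_1-2h_3+2h_6-\frac{21+\xi}8\,h_8\\
&=\frac{\xi^8+4780\,\xi^6+2672310\,\xi^4+154252940\,\xi^2-50761711}{4\prod_{j=3}^9(2j+1-\xi)}.
\end{align*}
The numerator increases on $[0,1]$, and $R(0)=-157/540<0<8/7=R(1)$. Its unique zero in $(0,1)$ is $\xi_*=0.5720\ldots$. This is an algebraic integer in $(0,1)$, and so it is irrational. The maximal segment on $ab=13/16$ is therefore
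$$\Big|b-\frac{13}2\Big|\le\frac{5-\xi_*}{32}=0.1383\ldots,$$
whereas \eqref{lemvig} gives only $|b-13/2|\le1/8$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{DS} X.-R. Dai and Q. Sun, \emph{The $abc$-problem for Gabor systems}, Mem. Amer. Math. Soc. \textbf{244} (2016).
\bibitem{TP} J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska and M. A. Taylor, \emph{Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.
\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.
\bibitem{FK} H. G. Feichtinger and N. Kaiblinger, \emph{Varying the time-frequency lattice of Gabor frames}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2001--2023.
\bibitem{GS} R. Ghosh and A. Antony Selvan, \emph{Obstructions for Gabor frames of the second order B-spline}, arXiv:2310.01141.
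\bibitem{mystery} K. Gr\"ochenig, \emph{The mystery of Gabor frames}, J. Fourier Anal. Appl. \textbf{20} (2014), 865--895.
\bibitem{partition} K. Gr\"ochenig, \emph{Partitions of unity and new obstructions for Gabor frames}, arXiv:1507.08432.
\bibitem{HL} M. Hasannasab and J. Lemvig, \emph{The zero set of the Zak transform of B-splines with applications to Gabor frames}, arXiv:2609.13116.
\bibitem{Lemvig} J. Lemvig, \emph{A new family of hyperbolic slits in the Gabor frame set of B-spline generators}, arXiv:2601.07642.
\bibitem{LN} J. Lemvig and K. H. Nielsen, \emph{Counterexamples to the B-spline conjecture for Gabor frames}, J. Fourier Anal. Appl. \textbf{22} (2016), 1440--1451.
\bibitem{LyuNes} Yu. Lyubarskii and P. G. Nes, \emph{Gabor frames with rational density}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 488--494.
\bibitem{Nielsen} K. H. Nielsen, Thesis, Technical University of Denmark, 2015.
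\bibitem{SF} A. Stangl and C. Frederick, \emph{The frameset of the second-order B-spline along $ab=1/q$}, arXiv:2609.00481.
\bibitem{UZ} A. Ulanovskii and I. Zlotnikov, \emph{Periodic non-uniqueness sets for shift-invariant spaces and parity-based obstructions to the frame property for Gabor systems}, arXiv:2606.31450.
\bibitem{ZZ} M. Zibulski and Y. Y. Zeevi, \emph{Analysis of multiwindow Gabor-type schemes by frame methods}, Appl. Comput. Harmon. Anal. \textbf{4} (1997), 188--221.
\end{thebibliography}
\end{document}
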